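\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bc}{\beta_{\mathrm{c}}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

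\title{A short proof of the classification of\\ reflecting random walks in curvilinear wedges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Menshikov, Mijatovi\'c and Wade classified recurrence, and found the critical passage-time moment, for a zero-drift planar random walk reflected at opposed angles from two power-law curves. We give a short, self-contained proof of both results. For sublinear curves it rests on the quadratic form $(x_1\cos\alpha+x_2\sin\alpha)^2+\beta x_2^2$, perturbed by a function that vanishes on the boundary. For superlinear curves another homogeneous function of degree two takes its place. One perturbation serves for the recurrent, transient and critical regimes, and one Taylor expansion suffices. We also show by example that the original statements need two corrections, concerning the half-strip and starting points close to the target set.
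\end{abstract}

\section{Introduction and main results}
\label{sec:intro}

\subsection{Description of the model}
\label{sec:model}

This paper gives a new proof of the main results of Menshikov, Mijatovi\'c and Wade~\cite{mmw}, whose model we recall first. Earlier work is discussed in \S\ref{sec:literature}.

Fix $a^\pm>0$ and $\beta^\pm\ge0$, put $d^\pm(z):=a^\pm z^{\beta^\pm}$, and let
\[
\cD:=\{x=(x_1,x_2)\in\R^2 : x_1\ge0,\ -d^-(x_1)\le x_2\le d^+(x_1)\}.
\]
Let $\xi=(\xi_n)_{n\ge0}$ be a time-homogeneous Markov chain on $S\subseteq\cD$, with law $\Pr_x$ when started at $x$, and put $\Delta:=\xi_1-\xi_0$. The state space is partitioned into an \emph{interior} $S_I$ and a \emph{boundary} $S_B$. Outside a bounded set, $S_B$ is the disjoint union of sets $S_B^+$ and $S_B^-$, where $S_B^\pm$ lies within a fixed distance $B$ of the curve $x_2=\pm d^\pm(x_1)$.\footnote{In~\cite{mmw}, $S_B^\pm:=S_B\cap\{\pm x_2>0\}$. Our description follows from that definition if both exponents are positive. If an exponent vanishes, it is used implicitly in the proof of~\cite[Lemma~3.2]{mmw}. It prevents the horizontal axis from consisting of boundary states with no condition on their drift.}

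Reflection is \emph{opposed}: on both curves its direction is the inward normal turned anticlockwise through the same angle $\alpha\in(-\pi/2,\pi/2)$. (This is the case $\alpha^+=-\alpha^-=\alpha$ of~\cite{mmw}.) Put
\[
u:=(\cos\alpha,\sin\alpha),\qquad u_\perp:=(\sin\alpha,-\cos\alpha),\qquad m^\pm:=(d^\pm)'(x_1).
\]
The inward normals are proportional to $(m^\pm,\mp1)$, so the direction of reflection is
\begin{equation}
\label{eq:v}
v=v(x):=\frac{m^\pm u\pm u_\perp}{\sqrt{1+(m^\pm)^2}},\qquad x\in S_B^\pm .
\end{equation}

Asymptotic notation in $x$ refers to $\|x\|\to\infty$, uniformly over the set in question. We write $f\asymp g$ if $f/g$ is eventually bounded between two positive constants. The standing assumptions are as follows.
\begin{description}
\item[(N)] For every $x\in S$, $\limsup_{n\to\infty}\|\xi_n\|=\infty$, $\Pr_x$-a.s.
\item[(M$_p$)] For some $p>2$, $\sup_{x\in S}\Exp_x\|\Delta\|^p<\infty$.
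\item[(D)] On $S_I$, $\Exp_x\Delta=o(\|x\|^{-1})$.
\item[(R)] On $S_B$, $\Exp_x\Delta=\mu(x)v(x)+O(\|x\|^{-1})$, where $\liminf_{\|x\|\to\infty}\mu(x)>0$.
\item[(C)] On $S_I$, $\Exp_x(\Delta\Delta^\top)=\Sigma+o(1)$, where
$\Sigma=\left(\begin{smallmatrix}\sigma_1^2&\rho\\ \rho&\sigma_2^2\end{smallmatrix}\right)$ is positive definite.
\end{description}
For critical recurrence we also need rates, with some $\eps>0$.
\begin{description}
\item[(D$_+$)] On $S_I$, $\Exp_x\Delta=O(\|x\|^{-1-\eps})$.
\item[(C$_+$)] On $S_I$, $\Exp_x(\Delta\Delta^\top)=\Sigma+O(\|x\|^{-\eps})$.
\end{description}
The walk is \emph{recurrent} if $\liminf_n\|\xi_n\|\le r$ a.s.\ for some constant $r$, and \emph{transient} if $\|\xi_n\|\to\infty$ a.s.

\subsection{Normal reflection}
\label{sec:normal}

The idea of the proof is most easily seen when $\alpha=0$ and $\beta^+=\beta^-=\beta\in(0,1)$. The ellipses on which $Q(x)=x_1^2+\beta x_2^2$ is constant meet both curves at right angles, so to first order $Q$ is unaffected by the reflections. In the interior, the increment of $Q$ has mean about $\sigma_1^2+\beta\sigma_2^2$ and variance about $4\sigma_1^2Q$. Up to a change of time scale, these are the characteristics of a squared Bessel process of dimension $1+\beta\sigma_2^2/\sigma_1^2$, which suggests a transition at $\beta=\sigma_1^2/\sigma_2^2$. The theorems below confirm this as their special case $\alpha=0$.

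\subsection{Opposed reflection}
\label{sec:opposed}

For general $\alpha$ the threshold is
\begin{equation}
\label{eq:betac}
\bc:=\frac{u^\top\Sigma u}{\sigma_2^2}
=\frac{\sigma_1^2\cos^2\alpha+\sigma_2^2\sin^2\alpha+\rho\sin2\alpha}{\sigma_2^2}.
\end{equation}

\begin{theorem}
\label{thm:class}
Assume {\rm(N), (M$_p$), (D), (R)} and {\rm(C)}.
\begin{itemize}
\item[(a)] Let $\beta^+,\beta^-\in[0,1)$, with $\beta:=\max(\beta^+,\beta^-)>0$. Then $\xi$ is
\begin{itemize}
\item[(i)] recurrent if $\beta<\bc$;
\item[(ii)] transient if $\beta>\bc$;
\item[(iii)] recurrent if $\beta=\bc$ and {\rm(D$_+$), (C$_+$)} hold.
\end{itemize}
\item[(b)] Let $\beta^+,\beta^->1$. Then $\xi$ is recurrent if {\rm(D$_+$), (C$_+$)} hold.
\end{itemize}
\end{theorem}

\begin{remarks}
(i) This is Theorem~1.7 of~\cite{mmw}, apart from the condition $\beta>0$. The statement there includes the half-strip $\beta^+=\beta^-=0$, \emph{where it is false}: see Example~\ref{ex:strip}. Proposition~\ref{prop:strip} gives a corrected result for that case. Theorem~\ref{thm:class} does allow one of the exponents to vanish.

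(ii) The first expression in~\eqref{eq:betac} is a Rayleigh quotient. Hence $\bc>0$, and its extreme values over $|\alpha|\le\pi/2$ are the eigenvalues of $\Sigma/\sigma_2^2$.
\end{remarks}

We call the two ranges of exponents in Theorem~\ref{thm:class} \emph{case~(a)} and \emph{case~(b)}. Define $\tau_r:=\min\{n\ge0:\|\xi_n\|\le r\}$ and
\[
s_0:=\frac12\Bigl(1-\frac{\beta}{\bc}\Bigr)\ \text{ in case (a)},\qquad s_0:=0\ \text{ in case (b)}.
\]

\begin{theorem}
\label{thm:moments}
Assume {\rm(N), (M$_p$), (D), (R)} and {\rm(C)}. In each of cases (a) and (b) there is a constant $K>1$ such that, for every $s>0$ and all sufficiently large $r$:
\begin{itemize}
\item[(i)] if $s<s_0$, then $\Exp_x(\tau_r^s)<\infty$ for all $x\in S$;
\item[(ii)] if $s>s_0$, then $\Exp_x(\tau_r^s)=\infty$ whenever $\|x\|\ge Kr$, and more generally whenever $\xi$ has positive $\Pr_x$-probability of visiting $\{y:\|y\|\ge Kr\}$ before time $\tau_r$.
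\end{itemize}
\end{theorem}

\begin{remark}
This is Theorem~1.9 of~\cite{mmw}, except that the half-strip is again excluded, and that~(ii) is asserted there for every $x$ with $\|x\|>r$. That assertion is false in general: see Example~\ref{ex:start}. The condition on $x$ given here cannot be improved, since $\Exp_x\tau_r<\infty$ whenever it fails (Remark~\ref{rem:sharp}).
\end{remark}

\subsection{Related literature}
\label{sec:literature}

The use of supermartingales to classify Markov chains goes back to Foster~\cite{foster} and, for asymptotically zero drift, to Lamperti~\cite{lamperti}; see~\cite{mpw} for a modern account. For reflecting walks in a quadrant, Fayolle~\cite{fayolle} took quadratic forms as Lyapunov functions. The zero-drift case was classified in~\cite{fmm,afm}, and its passage-time moments were found in~\cite{aim}. Harmonic functions adapted to oblique reflection in a wedge appear in the work of Varadhan and Williams~\cite{vw}.

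For normally reflected Brownian motion in horn-shaped domains, Pinsky~\cite{pinsky} built Lyapunov functions with parabolic level sets. Bre\v{s}ar, Mijatovi\'c and Wade~\cite{bmw} later treated diffusions with asymptotically normal reflection in rotationally symmetric sublinear domains. They used one non-harmonic family of functions for the non-critical cases, and separate functions at criticality. These two papers are the closest relatives of our treatment of case~(a), but neither covers random walks, opposed oblique reflection, or unequal exponents.

The only earlier proof of the present theorems that we know is that of~\cite{mmw}. It normalizes $\Sigma$ by a linear map and works with harmonic functions in polar coordinates. It needs five Lyapunov functions, each with its own expansion and truncation argument, together with passage-time criteria from~\cite{mpw}. Its authors observe that polynomial approximations could be used in case~(a).

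Several of our ingredients are borrowed. In case~(b), our $\log Q$ is a complex form of the function $\log r+\eta\theta$ of~\cite{vw,mmw}, and our $\psi$ is a variant of a correction term in~\cite{afm,mmw}. Using a defining function of the domain to control boundary terms is a standard device for reflecting diffusions~\cite{sv}. The arguments of \S\ref{sec:proofs} are of the usual kind~\cite{aim,mpw}, and the one for infinite moments is in the spirit of Burkholder~\cite{burkholder}. Our contribution is the choice of $Q$ and $\psi$ in case~(a), and the reduction of every regime of both theorems to the single pair $Q\pm\psi$.

\subsection{Overview of the proofs}

In \S\ref{sec:increments} we expand the expected increment of a general smooth function. In \S\ref{sec:lyapunov} we construct a function $Q$, homogeneous of degree two, on which reflection has little effect. We also construct a function $\psi$ that is negligible in the interior but dominates on the boundary. Reflection thus increases $Q+\psi$ and decreases $Q-\psi$, while in the interior both behave like $Q$. The theorems follow in \S\ref{sec:proofs} by optional stopping. No result of the papers above is used. Appendix~\ref{sec:examples} justifies the two corrections.

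\section{Expected increments}
\label{sec:increments}

From now on (N), (M$_p$), (D), (R) and (C) are in force. Decreasing $p$ and $\eps$ if necessary, we assume that $p\le3$ and $\eps\le p-2$. The letters $c,C$ denote positive constants that may change from line to line.

Let $\cC:=\cD$ if $\beta^\pm<1$, and $\cC:=\{x:x_1\ge0\}$ if $\beta^\pm>1$. Either way, $\cC$ is convex and contains $S$. Let $\cH_w$ be the class of measurable $f:\cC\to\R$ that are bounded on bounded sets, are smooth outside a bounded set, and have all partial derivatives of order $k$ equal to $O(\|x\|^{w-k})$, for $k=0,1,2,3$. Formulas defining such functions need only apply for large $\|x\|$.

A function that is smooth on $\{x_1\ge0\}\setminus\{0\}$ and homogeneous of degree $w$ belongs to $\cH_w$. By the product rule, $\cH_w\cH_{w'}\subseteq\cH_{w+w'}$. By the chain rule, if $W\in\cH_2$ and $W\asymp\|x\|^2$, then $W^s\in\cH_{2s}$ for all real $s$, and $\log\log W\in\cH_w$ for all $w>0$.

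Write $\cL f(x):=\Exp_x[f(\xi_1)-f(x)]$, and
\[
\cA f:=\tfrac12\tr(\Sigma\nabla^2f),\qquad
\Gamma(f):=\tfrac12(\nabla f)^\top\Sigma\nabla f,\qquad
\partial_vf:=\langle\nabla f,v\rangle .
\]

\begin{lemma}
\label{lem:taylor}
If $f\in\cH_w$ with $2-p<w\le2$, then
\begin{align}
\cL f&=\cA f+o(\|x\|^{w-2}) &&\text{on } S_I, \label{eq:int}\\
\cL f&=\mu\,\partial_vf+O(\|x\|^{w-2}) &&\text{on } S_B. \label{eq:bdy}
\end{align}
If {\rm(D$_+$), (C$_+$)} hold and $w\ge0$, the error in~\eqref{eq:int} is $O(\|x\|^{w-2-\eps})$.
\end{lemma}

\begin{proof}
Let $x,x+y\in\cC$ with $\|x\|$ large. Put $t:=\|y\|/\|x\|$, $w_+:=\max(w,0)$, and
\[
R:=f(x+y)-f(x)-\langle\nabla f(x),y\rangle-\tfrac12y^\top\nabla^2f(x)y .
\]
If $t\le1/2$, Taylor's theorem on the segment from $x$ to $x+y$, which lies in $\cC$, gives $|R|\le C\|x\|^wt^3$. If $t>1/2$, then $|f(x+y)|\le C\|y\|^{w_+}$, and each of the four terms of $R$ is at most $C\|x\|^{w_+}t^2$ in absolute value. Since $2<p\le3$, in both cases $|R|\le C\|x\|^{w_+}t^p$. Taking $y=\Delta$ and using (M$_p$),
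\begin{equation}
\label{eq:taylor}
\cL f=\langle\nabla f,\Exp_x\Delta\rangle+\tfrac12\tr\bigl(\Exp_x(\Delta\Delta^\top)\nabla^2f\bigr)+O(\|x\|^{w_+-p}).
\end{equation}
Here $w_+-p<w-2$, and $w_+-p\le w-2-\eps$ if $w\ge0$. Now insert (D) and (C), or their stronger versions, on $S_I$, and insert (R) and (M$_p$) on $S_B$.
\end{proof}

\section{Lyapunov functions}
\label{sec:lyapunov}

All of the geometry is contained in the next lemma.

\begin{lemma}
\label{lem:geometry}
In each of cases (a) and (b) there are $\eta>0$, $Q\in\cH_2$ and $\psi\in\cH_{2-\eta}$ such that, on $\cC$,
\begin{equation}
\label{eq:Q-int}
Q\asymp\Gamma(Q)\asymp\|x\|^2,\qquad Q\,\cA Q=(1-s_0)\Gamma(Q)+O(\|x\|^{2-\eta}),
\end{equation}
and, on $S_B$ with $\|x\|$ large,
\begin{equation}
\label{eq:Q-bdy}
\partial_v\psi\ge\|x\|^\eta,\qquad \partial_vQ=o(\partial_v\psi).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Case (a).} For an $\eta\in(0,1-\beta)$ to be chosen below, take
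\[
Q(x):=\langle u,x\rangle^2+\beta x_2^2,\qquad
\psi(x):=x_1^{-\eta}\bigl(d^+(x_1)-x_2\bigr)\bigl(d^-(x_1)+x_2\bigr).
\]
On $\cD$ we have $x_1\sim\|x\|$ and $x_2=O(x_1^\beta)$. Hence $Q\asymp\|x\|^2$. Also $\psi\in\cH_{2-\eta}$, because its three factors lie in $\cH_{-\eta}$, $\cH_1$ and $\cH_1$. Since $\nabla Q=2\langle u,x\rangle u+(0,2\beta x_2)$ and $u^\top\Sigma u=\sigma_2^2\bc$,
\[
\cA Q=\sigma_2^2(\bc+\beta),\qquad \Gamma(Q)=2\sigma_2^2\bc\,Q+O(\|x\|^{1+\beta}).
\]
As $1-s_0=(\bc+\beta)/(2\bc)$, this proves~\eqref{eq:Q-int}.

Let $x\in S_B^\pm$. Then $\pm x_2=d^\pm+O(1)$, $m^\pm x_1=\beta^\pm d^\pm$ and $m^\pm=O(x_1^{\beta-1})$, so
\begin{align*}
\tfrac12\langle\nabla Q,m^\pm u\pm u_\perp\rangle
&=(m^\pm x_1\mp\beta x_2)\cos\alpha+(1+\beta)m^\pm x_2\sin\alpha\\
&=(\beta^\pm-\beta)d^\pm\cos\alpha+O(1)+O(x_1^{2\beta-1}).
\end{align*}
The first term on the last line vanishes unless $\beta^\pm<\beta$. Since $0<\beta<1$, we conclude from~\eqref{eq:v} that $\partial_vQ=O(\|x\|^\gamma)$ on $S_B$, for some $\gamma\in[0,\beta)$ not depending on $\eta$. Next, on $S_B^\pm$ we have $\partial_1\psi=O(x_1^{2\beta-1-\eta})$ and
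\[
\partial_2\psi=x_1^{-\eta}(d^+-d^--2x_2)=\mp x_1^{-\eta}\bigl(d^++d^-+O(1)\bigr),
\]
while $v_2\to\mp\cos\alpha$. Therefore
\[
\partial_v\psi\sim x_1^{-\eta}(d^++d^-)\cos\alpha\asymp\|x\|^{\beta-\eta},
\]
and~\eqref{eq:Q-bdy} holds as soon as $2\eta<\beta-\gamma$.

\smallskip
\emph{Case (b).} Let $\omega$ be the root of $\sigma_1^2\omega^2+2\rho\omega+\sigma_2^2=0$ with $\Im\omega>0$. The map $z(x):=\omega x_1+x_2$ is a linear bijection from $\cC$ to the closed upper half-plane, on which we fix a branch of the logarithm. Put $\zeta:=z(u)$, so that $\Im\zeta>0$, and $\lambda:=i\bar\zeta/\Im\zeta$. Then $\Re\lambda=1$ and $\lambda\zeta$ is purely imaginary. Take
\[
Q(x):=\exp\bigl(2\Re(\lambda\log z(x))\bigr),\qquad \psi(x):=x_1\|x\|^{1-\eta}.
\]
These functions are smooth away from the origin, and homogeneous of degrees $2$ and $2-\eta$. As $Q$ is positive, $Q\asymp\|x\|^2$, and Euler's identity $\langle x,\nabla Q\rangle=2Q$ gives $\Gamma(Q)\asymp\|x\|^2$. The equation for $\omega$ says that $\cA\log z=0$. Hence $\cA\log Q=0$, that is, $Q\,\cA Q=\Gamma(Q)$. This proves~\eqref{eq:Q-int}.

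Since $\lambda\zeta$ is imaginary and $\Im z=x_1\Im\omega$,
\[
\langle\nabla Q,u\rangle=2Q\Re(\lambda\zeta/z)=O\bigl(Q|z|^{-2}\Im z\bigr)=O(x_1).
\]
On $S_B^\pm$ we have $x_1\asymp\|x\|^{1/\beta^\pm}$, and so $1/m^\pm\asymp\|x\|^{1/\beta^\pm-1}$. Put $\gamma:=\max(1/\beta^+,1/\beta^-)<1$. On $S_B$ we then have $x_1=O(\|x\|^\gamma)$ and, by~\eqref{eq:v}, $v=u+O(\|x\|^{\gamma-1})$. Consequently
\[
\partial_vQ=O(\|x\|^\gamma),\qquad
\partial_v\psi=v_1\|x\|^{1-\eta}+O(x_1\|x\|^{-\eta})\sim\|x\|^{1-\eta}\cos\alpha ,
\]
and~\eqref{eq:Q-bdy} holds for $0<2\eta<1-\gamma$.
\end{proof}

Our Lyapunov functions are built from
\[
F:=Q+\psi\qquad\text{and}\qquad G:=Q-\psi .
\]
We redefine both to equal $3$ on a large bounded set, so that $F,G\ge3$ and
\begin{equation}
\label{eq:size}
c(1+\|x\|^2)\le F(x),\,G(x)\le C(1+\|x\|^2)\qquad\text{for all } x\in\cC .
\end{equation}

\begin{lemma}
\label{lem:drift}
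Each of the following inequalities holds on $S$ outside a bounded set. The set and the constants may depend on $s$.
\begin{itemize}
\item[(i)] $\cL(G^s)\le-c\|x\|^{2s-2}$, if $0<s<s_0$.
\item[(ii)] $\cL(F^s)\le0$, if $\max(s_0,1-p/2)<s<0$.
\item[(iii)] $\cL(F^s)\ge c\|x\|^{2s-2}$, if $\max(s_0,0)<s\le1$.
\item[(iv)] $\cL G\le C$.
\item[(v)] $\cL(\log\log G)\le0$, if $s_0=0$ and {\rm(D$_+$), (C$_+$)} hold.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ be $F$ or $G$. Because $\psi\in\cH_{2-\eta}$, the estimates~\eqref{eq:Q-int} hold with $W$ in place of $Q$. In particular $\theta:=\Gamma(W)/W\asymp1$. For smooth $\phi$, the chain rule gives
\begin{equation}
\label{eq:chain}
\begin{split}
\cA\phi(W)&=\phi'(W)\cA W+\phi''(W)\Gamma(W)\\
&=\theta\Bigl[\bigl(1-s_0+O(\|x\|^{-\eta})\bigr)\phi'(W)+W\phi''(W)\Bigr].
\end{split}
\end{equation}
Take $\phi(t)=t^s$ with $1-p/2<s\le1$ and $s\ne0$. Lemma~\ref{lem:taylor} with $w=2s$ yields
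\[
\cL(W^s)=sW^{s-1}\times
\begin{cases}
\theta\,(s-s_0)+o(1)&\text{on } S_I,\\
\mu\,\partial_vW+O(1)&\text{on } S_B.
\end{cases}
\]
By~\eqref{eq:Q-bdy}, $\partial_vF\ge\frac12\|x\|^\eta$ and $\partial_vG\le-\frac12\|x\|^\eta$ on $S_B$ for large $\|x\|$. Since $\liminf\mu>0$, statements (i)--(iv) follow by reading off signs.

For~(v), take $\phi(t)=\log\log t$, for which $\phi'(t)+t\phi''(t)=-1/(t\log^2t)$. By~\eqref{eq:chain} with $s_0=0$, and by the bound on $\partial_vG$, for large $\|x\|$,
\[
\cA\phi(G)\le-\frac{c}{\|x\|^2\log^2\|x\|}\ \text{ on } S_I,\qquad
\mu\,\partial_v\phi(G)\le-\frac{c\|x\|^{\eta}}{\|x\|^2\log\|x\|}\ \text{ on } S_B .
\]
Apply Lemma~\ref{lem:taylor} with $0<w<\min(\eps,\eta)$. Its error terms, $O(\|x\|^{w-2-\eps})$ on $S_I$ and $O(\|x\|^{w-2})$ on $S_B$, are of smaller order than these bounds.
\end{proof}

\section{Proofs of main results}
\label{sec:proofs}

Below, $r\ge1$ is so large that the parts of Lemma~\ref{lem:drift} being used hold for $\|x\|>r$. We write $\tau:=\tau_r$ and $\kappa_b:=\min\{n\ge0:\|\xi_n\|\ge b\}$. By~\eqref{eq:size} and (M$_p$), the super- and submartingales below are integrable.

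\begin{proof}[Proof of Theorem~\ref{thm:class}]
In parts (a)(i), (a)(iii) and (b) we have $s_0\ge0$. Take $f=G^{s_0/2}$ if $s_0>0$, and $f=\log\log G$ if $s_0=0$. By Lemma~\ref{lem:drift}(i) or~(v), $f(\xi_{n\wedge\tau})$ is a non-negative supermartingale, so its paths are a.s.\ bounded. Since $f(x)\to\infty$ as $\|x\|\to\infty$, the walk is a.s.\ bounded on $\{\tau=\infty\}$. Thus (N) gives $\Pr_x(\tau<\infty)=1$ for every $x$. The Markov property at each time $n$ now shows that $\liminf_n\|\xi_n\|\le r$ a.s.

In part (a)(ii) we have $s_0<0$. Take $f=F^s$ with $s<0$ as in Lemma~\ref{lem:drift}(ii). Again $f(\xi_{n\wedge\tau})$ is a non-negative supermartingale, so
\[
\Pr_x(\tau<\infty)\le\frac{f(x)}{\inf_{\|y\|\le r}f(y)}\to0\qquad\text{as } \|x\|\to\infty .
\]
By (N), $\kappa_b<\infty$ a.s. Applying the strong Markov property at $\kappa_b$ and letting $b\to\infty$, we see that a.s.\ $\|\xi_n\|\le r$ for only finitely many $n$. This holds for all large $r$, so $\xi$ is transient.
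\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
(i) Fix $q\in(s,s_0)$. For $n\ge1$ let $T:=n\wedge\tau\wedge\kappa_{\sqrt n}$. For $k<T$ we have $r<\|\xi_k\|<\sqrt n$, and so $\cL(G^q)(\xi_k)\le-cn^{q-1}$ by Lemma~\ref{lem:drift}(i). Optional stopping gives
\[
\Exp_x\bigl[G(\xi_T)^q+cn^{q-1}T\bigr]\le G(x)^q .
\]
On $\{\tau>n\}$, either $T=n$ or $\|\xi_T\|\ge\sqrt n$, and in both cases the quantity in brackets is at least a positive constant times $n^q$. Hence $\Pr_x(\tau>n)=O(n^{-q})$, and $\Exp_x(\tau^s)<\infty$.

(ii) As $s_0\le1/2$, it is enough to consider $s<1$. Put $M:=\sup_{\|y\|\le r}F(y)$. By~\eqref{eq:size} there is $K>1$, not depending on $r$ or $s$, such that $F(x)>M$ whenever $\|x\|\ge Kr$. Suppose that $\Exp_x(\tau^s)<\infty$ for such an $x$. Then, as $n\to\infty$,
\[
\Pr_x(\tau>n)=o(n^{-s}),\qquad \Exp_x(n\wedge\tau)\le n^{1-s}\,\Exp_x(\tau^s).
\]
The second bound, with~\eqref{eq:size} and Lemma~\ref{lem:drift}(iv), gives
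\[
\Exp_xF(\xi_{n\wedge\tau})\le C\,\Exp_xG(\xi_{n\wedge\tau})\le C\bigl(G(x)+\Exp_x(n\wedge\tau)\bigr)=O(n^{1-s}).
\]
By Lemma~\ref{lem:drift}(iii), $F(\xi_{n\wedge\tau})^s$ is a submartingale. Splitting according to whether $\tau\le n$, and using H\"older's inequality,
\[
F(x)^s\le\Exp_x\bigl[F(\xi_{n\wedge\tau})^s\bigr]
\le M^s+\bigl(\Exp_xF(\xi_{n\wedge\tau})\bigr)^s\,\Pr_x(\tau>n)^{1-s}=M^s+o(1).
\]
This contradicts $F(x)>M$. The more general assertion follows from the strong Markov property at $\kappa_{Kr}$.
\end{proof}

\begin{remark}
\label{rem:sharp}
If $\Pr_x(\kappa_{Kr}<\tau)=0$, then $\|\xi_{n\wedge\tau}\|<Kr$ for all $n$, a.s. Lemma~\ref{lem:drift}(iii) with $s=1$ then gives $c\,\Exp_x(n\wedge\tau)\le\sup_{\|y\|\le Kr}F(y)$ for all $n$, so $\Exp_x\tau<\infty$.
\end{remark}

\appendix

\section{The two corrections}
\label{sec:examples}

When $\beta^\pm=0$, the error allowed in (R) is no longer of smaller order than $x_1^{\beta^\pm-1}$, although the proof of~\cite[Lemma~3.2]{mmw} treats it as such. If only one exponent vanishes, our $\psi$ absorbs this error. If both vanish, the error can change the classification.

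\begin{example}
\label{ex:strip}
Take $\beta^\pm=0$, $a^\pm=1$, $\alpha=0$ and $S=\{1,2,\ldots\}\times\{-1,0,1\}$, with $S_I$ the middle row. From $(k,0)$ the walk takes a simple random walk step, except that it stays put instead of leaving $S$. From $(k,\pm1)$ it moves to $(k+1,0)$ with probability $1/k$, and to $(k,0)$ otherwise. The chain is irreducible, and its boundary drift is $(1/k,\mp1)=v+O(1/k)$. All the assumptions of \S\ref{sec:model} hold, with $\Sigma=\frac12I$, so $\beta=0<\bc=1$.

Observed on the middle row, the walk is a birth-and-death chain. From $k\ge2$ it moves right with probability $\frac14+\frac1{2k}$ and left with probability $\frac14$. The ratio of the second probability to the first is $k/(k+2)$, and
\[
\sum_{k\ge2}\ \prod_{j=2}^k\frac{j}{j+2}=\sum_{k\ge2}\frac{6}{(k+1)(k+2)}<\infty .
\]
So the walk is transient, although $\beta<\bc$.
\end{example}

Further conditions on the boundary steps restore the expected behaviour.

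\begin{proposition}
\label{prop:strip}
Let $\beta^+=\beta^-=0$. In addition to the standing assumptions, suppose that on $S_B$ we have $\Exp_x\langle u,\Delta\rangle=o(\|x\|^{-1})$ and $\liminf_{\|x\|\to\infty}\Exp_x[\langle u,\Delta\rangle^2]>0$. Then $\xi$ is recurrent, and the conclusions of Theorem~\ref{thm:moments} hold with $s_0=1/2$.
\end{proposition}

\begin{proof}
By (D) and (C), the two conditions hold on all of $S$. Take $F=G=\langle u,x\rangle^2$ for large $\|x\|$. For $0<s\le1$, the expansion~\eqref{eq:taylor} gives
\[
\cL(F^s)=F^{s-1}\bigl(s(2s-1)\Exp_x[\langle u,\Delta\rangle^2]+o(1)\bigr)\qquad\text{on } S .
\]
So parts (i), (iii) and (iv) of Lemma~\ref{lem:drift} hold with $s_0=1/2$, and the arguments of \S\ref{sec:proofs} apply unchanged.
\end{proof}

The last example shows that Theorem~\ref{thm:moments}(ii) needs a condition beyond $\|x\|>r$.

\begin{example}
\label{ex:start}
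Take $\beta^\pm=\beta\in(0,1)$, $\alpha=0$ and $S=\cD$, with $S_B$ the set of points within distance $1$ of $\partial\cD$. From $S_I$, let $\Delta$ be uniform on the unit circle. From $S_B$, let $\Delta=v(x)$ for large $\|x\|$, and $\Delta=(1,0)$ otherwise. On any bounded set, $\Delta_1$ exceeds a fixed positive number with probability at least $1/3$. This gives (N), and the other assumptions are clear. For $x$ on the upper curve,
\[
\|x+v(x)\|^2-\|x\|^2=2\langle x,v(x)\rangle+1\sim-2(1-\beta)d^+(x_1)<0 .
\]
By continuity, every large $r$ equals $\|x+v(x)\|$ for some such $x$. Then $\|x\|>r$, and yet $\Pr_x(\tau_r=1)=1$.
\end{example}

\end{document}
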